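\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Mult}{\operatorname{Mult}}

\begin{document}

\parskip 1ex

\title{The random greedy independent set algorithm without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random greedy algorithm examines the vertices of a hypergraph in random order, and keeps each vertex that does not complete an edge with the vertices already kept. Fix $r\ge3$. Suppose that an $r$-uniform hypergraph on $N$ vertices has maximum degree at most $D$, and that each set of $\ell$ vertices, $2\le \ell\le r-1$, lies in at most $D^{(r-\ell)/(r-1)}/f$ edges, where $f\le D^{1/(r-1)}$ is large. We prove that with high probability the algorithm keeps $\Omega(N(\log f/D)^{1/(r-1)})$ vertices. Bennett and Bohman proved this for $f=D^{\epsilon}$ under three more assumptions: the hypergraph is regular, its codegrees are small, and $D>N^\epsilon$. We remove all three. In particular, the unmodified greedy algorithm attains the Duke--Lefmann--R\"odl bound in every linear hypergraph of maximum degree $D$.
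\end{abstract}

\section{Introduction}

Let $\mc{H}$ be an $r$-uniform hypergraph on a set $V$ of $N$ vertices. We call $I\subseteq V$ \emph{independent} if no edge lies inside $I$. The \emph{random greedy algorithm} goes through $V$ in a uniformly random order and adds each vertex to $I$ unless this would destroy independence. Equivalently, each new element of $I$ is uniform among the vertices that can still be added. Write $\Delta_\ell(\mc H)$ for the largest number of edges containing a given set of $\ell$ vertices. We call $\mc H$ \emph{linear} if $\Delta_2(\mc H)\le1$.

For graphs, Shearer's argument \cite{Sh} shows that this algorithm finds $\Omega(N\log D/D)$ vertices in expectation in every triangle-free graph of average degree $D$. For $r\ge3$, Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS} proved that a hypergraph with maximum degree $D$ and no short cycles has an independent set of size
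\begin{equation}\label{eq:akpss}
\Omega\left(N\left(\frac{\log D}{D}\right)^{\frac1{r-1}}\right).
\end{equation}
Duke, Lefmann and R\"odl \cite{DLR} extended this to all linear hypergraphs, and random hypergraphs show that the order is best possible. These proofs use a semi-random construction, which discards vertices of large degree as it goes.

It is natural to ask whether the random greedy algorithm, which has no such safeguard, also attains \eqref{eq:akpss}. The main result in this direction is due to Bennett and Bohman \cite{BB}. It generalizes the lower bound of Bohman and Keevash \cite{BK} for the $H$-free process. Let $\Gamma(\mc H)$ be the maximum, over distinct vertices $v,v'$, of the number of $(r-1)$-sets that form an edge with each of $v$ and $v'$.

\begin{theorem}[\cite{BB}]\label{thm:BB}
Fix $r\ge3$ and $\epsilon>0$. Suppose that $\mc H$ is $D$-regular, that $D>N^\epsilon$, that $\Gamma(\mc H)<D^{1-\epsilon}$, and that $\Delta_\ell(\mc H)<D^{\frac{r-\ell}{r-1}-\epsilon}$ for $2\le\ell\le r-1$. Then with probability $1-\exp(-N^{\Omega(1)})$ the output of the random greedy algorithm has size at least \eqref{eq:akpss}.
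\end{theorem}

Each of the first three hypotheses has been an obstacle. Bennett and Priestley \cite{BP} allow some pairs of large codegree, subject to further conditions on those pairs. Johnson and Pinto \cite{JP} point out that the condition $D>N^\epsilon$ excludes natural processes in the hypercube, and Nie and Verstra\"ete \cite{NV} treat sparse hypergraphs that are regular and have large girth. Guo and Warnke \cite{GW} announced a bound that assumes only maximum degree $D$, but for a semi-random variant of the algorithm. For the related random greedy matching process, Keevash \cite{Kee} shows that even slight irregularity can be amplified enough to change the order of the final leave.

We show that none of the three hypotheses is needed.

\begin{theorem}\label{thm:main}
For each $r\ge3$ there are $c,C>0$ with the following property. Let $2\le f\le D^{1/(r-1)}$, and let $\mc H$ be an $r$-uniform hypergraph on $N$ vertices with
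\begin{equation}\label{eq:hyp}
\Delta_1(\mc H)\le D,\qquad \Delta_\ell(\mc H)\le \frac{D^{\frac{r-\ell}{r-1}}}{f}\quad\text{for }2\le\ell\le r-1 .
\end{equation}
Then with probability at least $1-Cf^{-1/8}$ the random greedy algorithm produces an independent set of size at least
\[
cN\left(\frac{\log f}{D}\right)^{\frac1{r-1}} .
\]
\end{theorem}

Taking $f=D^\epsilon$ gives the size bound in Theorem \ref{thm:BB}, although with a weaker estimate on the failure probability. Some condition on the $\Delta_\ell$ is necessary, as complete hypergraphs show. That an independent set of this size \emph{exists} follows from \cite{DLR} by sampling and deletion. The new point is that the greedy algorithm finds one. Our proof does not use any existence theorem.

Taking $f=D^{1/(r-1)}$ gives a hypergraph counterpart of Shearer's result.

\begin{corollary}\label{cor:linear}
Fix $r\ge3$. In every linear $r$-uniform hypergraph with maximum degree at most $D$, the random greedy algorithm attains \eqref{eq:akpss} with probability tending to $1$ as $D\to\infty$.
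\end{corollary}

For example, the $4$-cycles of the hypercube $Q_d$ form a linear $4$-uniform hypergraph of degree $d-1$ on the edges of $Q_d$. So the $Q_2$-free process has $\Omega((\log d)^{1/3}d^{2/3}2^d)$ edges with high probability, which is the lower bound conjectured in \cite{JP}.

Unlike regularity, condition \eqref{eq:hyp} passes to subhypergraphs. This lets us run the $F$-free process inside an arbitrary host. Let $F$ be an $a$-uniform hypergraph with $v$ vertices, none of them isolated, and $h\ge3$ edges. It is \emph{strictly $a$-balanced} if
\[
\frac{e(F[W])-1}{|W|-a}<\frac{h-1}{v-a}\qquad\text{for all }W\subsetneq V(F)\text{ with }|W|>a .
\]

\begin{corollary}\label{cor:host}
Fix a strictly $a$-balanced $F$ as above, and let $G$ be any $a$-uniform hypergraph on $n$ vertices. Examine the edges of $G$ in random order, keeping each one that creates no copy of $F$. With probability tending to $1$ as $n\to\infty$, the number of edges kept is
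\[
\Omega\left(e(G)\,n^{-\frac{v-a}{h-1}}(\log n)^{\frac1{h-1}}\right).
\]
\end{corollary}

\begin{proof}
Let $\mc H$ be the $h$-uniform hypergraph of copies of $F$ on the edge set of $G$. We may take $D=\Theta(n^{v-a})$. Suppose $2\le\ell\le h-1$, and that $\ell$ edges lie in a copy of $F$ and span $w$ vertices. Then they lie in $O(n^{v-w})$ copies, and strict balance gives $v-w<(v-a)\frac{h-\ell}{h-1}$. So \eqref{eq:hyp} holds with $f=n^{\epsilon}$ for some $\epsilon>0$.
\end{proof}

In \cite{BB} the host is complete and $F$ has no vertex of degree one. The second restriction comes from the codegree condition. For instance, when $F$ is the $3$-uniform loose triangle, $\Gamma(\mc H)$ has the same order as $D$.

\section{The Algorithm and a Continuous Clock}

Throughout, $\mc H$ satisfies the hypotheses of Theorem \ref{thm:main}, and
\[
k:=r-1,\qquad \rho:=D^{-1/k}\le 1/f .
\]
The letters $c$ and $C$ denote positive constants that depend only on $r$ and may change from line to line. We write $e-v$ for $e\setminus\{v\}$.

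Give the vertices independent \emph{arrival times} $\alpha_v$, each exponential with rate $\rho$. All vertices start \emph{open}. An open vertex is \emph{accepted} when it arrives. An open vertex $v$ is \emph{closed} as soon as some edge $e\ni v$ has all of $e-v$ accepted. We call this the \emph{greedy process}, and write $I(s)$ for the set accepted by time $s$. The order of arrival is uniform, so $I(\infty)$ is the output of the random greedy algorithm. It contains $I(s)$ for every $s$.

\section{Anticipating the trajectories}

In a regular hypergraph all vertices follow a single trajectory. Here each vertex needs its own. Suppose that $v$ is accepted by time $s$ with probability about $\rho p_v(s)$, and that different vertices behave independently. The expected number of edges $e\ni v$ with $e-v\subseteq I(s)$ is then about
\begin{equation}\label{eq:Lambda}
\Lambda_v(s):=\frac1D\sum_{e\ni v}\ \prod_{u\in e-v}p_u(s),
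\end{equation}
so $v$ should be open with probability about $e^{-\Lambda_v(s)}$. This suggests the system
\begin{equation}\label{eq:ode}
p_v'=e^{-\Lambda_v},\qquad p_v(0)=0\qquad(v\in V).
\end{equation}

We now take \eqref{eq:Lambda} and \eqref{eq:ode} as definitions. The right side of \eqref{eq:ode} is smooth and lies in $(0,1]$ when $p\ge0$, so there is a unique solution on $[0,\infty)$. Put
\[
q_v:=p_v',\qquad \lambda_v:=\Lambda_v'=\frac1D\sum_{e\ni v}\sum_{w\in e-v}q_w\prod_{u\in e\setminus\{v,w\}}p_u,\qquad A:=\sum_v p_v .
\]
Theorem \ref{thm:main} rests on two statements. The first says that the trajectories are large in total, whatever the hypergraph.

\begin{proposition}\label{prop:ode}
For all $s\ge e$ we have $A(s)\ge cN(\log s)^{1/k}$.
\end{proposition}

The second says that the process follows them, with an error that grows only polynomially in time.

\begin{theorem}\label{thm:track}
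For all $\tau\ge2$,
\[
\sum_v\big|\Prob(v\in I(\tau))-\rho p_v(\tau)\big|\le C\tau^C\rho Nf^{-1/2}
\]
and
\[
\E\big||I(\tau)|-\rho A(\tau)\big|\le C\tau^C\left(\rho Nf^{-1/2}+\sqrt{\rho N}\right).
\]
\end{theorem}

\section{Proof Overview}\label{sec:overview}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $f$ is large. Suppose first that $\rho N\ge\sqrt f$. Take $\tau=f^{1/(8C)}$, with $C$ as in Theorem \ref{thm:track}. Then $\E||I(\tau)|-\rho A(\tau)|=O(f^{-1/8}\rho N)$. By Markov's inequality, $|I(\tau)|\ge\rho A(\tau)-\rho N$ with probability $1-O(f^{-1/8})$. Now apply Proposition \ref{prop:ode}.

Suppose instead that $\rho N<\sqrt f$. Then $\Delta_1\le N\Delta_2\le D\rho N/f\le D/\sqrt f$. Let $m=\lfloor\rho N(\log f)^{1/k}\rfloor\le N$. If $m=0$ there is nothing to prove. Otherwise, the expected number of edges among the first $m$ vertices in the random order is at most $(ND/\sqrt f)(m/N)^r\le m\log f/\sqrt f$. Each rejected vertex among these $m$ is the last vertex of such an edge. So with probability $1-O(\log f/\sqrt f)$ at least $m/2$ vertices are accepted.
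\end{proof}

Proposition \ref{prop:ode} is proved in Section \ref{sec:ode}. The rest of the paper proves Theorem \ref{thm:track}. Fix $\tau\ge 2$. We may assume $\rho\tau\le1/4$, since otherwise $\tau>f/4$ and the trivial bound $2\rho N\tau$ suffices. All times from now on are at most $2\tau$, except in Section \ref{sec:ode}. A vertex $v$ is \emph{offered} if $\alpha_v\le2\tau$. We write $O^*(x)$ for a quantity bounded in absolute value by $C\tau^Cx$, and $\mc E$ for any quantity that is $O^*(Nf^{-1/2})$.

\subsection*{The reference process}

We couple the greedy process to a \emph{reference process} that uses the same arrival times, but in which each open vertex $v$ is closed at exactly the rate $\lambda_v(s)$. This is done by equalizing coin flips, a standard device in the semi-random method (see \cite{MR}).

In the reference process, too, an open vertex is accepted when it arrives. Let $J(s)$ be the accepted set. Say that an open vertex $w\ne v$ \emph{threatens} $v$ if some edge $e\supseteq\{v,w\}$ has $e\setminus\{v,w\}\subseteq J(s)$. Let $\widetilde\lambda_v$ be $\rho$ times the number of vertices that threaten $v$. Vertices are closed in two ways.
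\begin{enumerate}
\item When an open vertex $w$ arrives, each open $v$ that it threatens is closed, independently, with probability $\min(1,\lambda_v/\widetilde\lambda_v)$. If $v$ is not closed, we say it is \emph{spared}.
\item Each open $v$ is closed spontaneously at rate $\max(0,\lambda_v-\widetilde\lambda_v)$.
\end{enumerate}
A sparing or a spontaneous closing is a \emph{correction}. Corrections at an open vertex $v$ occur at rate $|\widetilde\lambda_v-\lambda_v|$. The set $J(s)$ need not be independent.

Let $\mc F_s$ be the history of both processes up to time $s$. Let $x_v(s)$ and $a_v(s)$ indicate that $v$ is open, and that $v$ is accepted, in the reference process. Since $v$ arrives at rate $\rho$ and is closed at rate $\lambda_v$,
\begin{equation}\label{eq:marginals}
\E x_v(s)=e^{-\rho s}q_v(s),\qquad e^{-\rho s}\rho p_v(s)\le\E a_v(s)\le\rho p_v(s).
\end{equation}

\subsection*{Disagreements}

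A vertex is \emph{good} as long as its state has always been the same in the two processes. The first time at which its states differ is its \emph{onset}, and from then on it is \emph{bad}. At its onset, a vertex that was open in both processes is closed in exactly one. It is \emph{active} for as long as it stays open in the other. If it arrives while active, it is accepted in exactly one process, and we call it a \emph{defector}. A bad vertex that is accepted in either process is a defector. Let $M(s)$ be the number of active vertices. Our main task is the following estimate.

\begin{proposition}\label{prop:active}
For all $s\le\tau$ we have $\E M(s)=O^*(Nf^{-1/2})$.
\end{proposition}

For a vertex $b$, let $\mc N(b)$ be the set of good open vertices $v\neq b$ for which some edge $e\supseteq\{b,v\}$ has all of $e\setminus\{b,v\}$ good and accepted.

Suppose that the onset of $v$ is not due to a correction at $v$. Then some vertex $w$ has just arrived, and $v$ is closed in one process by an edge $e\supseteq\{v,w\}$ with $e-v$ accepted in that process. If all of $e-v$ were good, then $v$ would be closed in both. So one of the following holds.
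\begin{enumerate}
\item The only bad vertex of $e-v$ is $w$. Then $w$ was active and $v\in\mc N(w)$. We call the onset \emph{direct}.
\item Some vertex of $e\setminus\{v,w\}$ is a defector. We call the onset \emph{indirect}.
\end{enumerate}

An active vertex $b$ causes direct onsets at rate at most $\rho|\mc N(b)|$. Apart from corrections, it is also closed at rate at least $\rho|\mc N(b)|$. These two effects cancel. A cancellation of this kind underlies the bounds in \cite{CHK,YYI} for the greedy algorithm on graphs.

Indirect onsets occur only for $r\ge3$, and they are the main difficulty. A vertex that is being closed very quickly may cause many of them. The remedy is that such a vertex passes its disagreement, by direct onsets, to vertices that are being closed slowly. We give the slow vertices slightly smaller weight, so that this transfer lowers the weighted number of active vertices. The decrease pays for the indirect onsets.

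\section{Preliminaries}

A \emph{configuration} is a nonempty set $\mc C$ of at most four edges of $\mc H$ whose vertex--edge incidence graph is connected. It is \emph{cyclic} if that graph contains a cycle. Let $v(\mc C)$ be the number of vertices in its edges.

\begin{lemma}\label{lem:count}
The sum of $\rho^{v(\mc C)-1}$ is $O(N)$ over all configurations, and $O(N/f)$ over cyclic configurations.
\end{lemma}

\begin{proof}
List the edges of $\mc C$ so that each edge after the first meets the union $U$ of the earlier ones. The first edge contributes $\sum_e\rho^{r-1}\le N$. Given $U$, the sum of $\rho^{|e\setminus U|}$ over edges with $|e\cap U|=\ell$ is $O(\Delta_\ell\rho^{r-\ell})$. This is $O(1)$ for $\ell\in\{1,r\}$, and $O(1/f)$ for $2\le\ell\le r-1$.

It remains to order a cyclic configuration so that some step has $2\le\ell\le r-1$. If two edges share at least two vertices, list them first. Otherwise, begin with the edges of a shortest cycle, in order. The last of them meets the union of the others in exactly two vertices, and $2\le r-1$.
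\end{proof}

Let $\Mult(b)$ be $\rho$ times the number of triples $(v,e,e')$ in which $v\ne b$, the edges $e\ne e'$ both contain $b$ and $v$, and all other vertices of $e\cup e'$ are offered. By Lemma \ref{lem:count},
\begin{equation}\label{eq:mult}
\sum_b\E\Mult(b)=O^*(N/f).
\end{equation}
We use this as follows. Take any collection of pairs $(e,v)$ with $b\in e$, $v\in e-b$ and $e\setminus\{b,v\}\subseteq J(s)$, and any weights $z_v\in[0,1]$. The sum of $\rho z_v$ over these pairs exceeds the sum over the distinct vertices $v$ by at most $\Mult(b)$.

We also need some facts about \eqref{eq:ode}. Each $q_v$ is nonincreasing, so $p_v$ is concave. Also $\Lambda_v(s)\le s^k$. For $s>0$ define
\[
y_v(s):=\frac{s\,q_v(s)}{p_v(s)}\in(0,1].
\]
The next lemma shows that $y_v$ is small whenever $v$ is being closed quickly.

\begin{lemma}\label{lem:slow}
For $0<t\le s$ we have
\[
p_v(s)\le\frac st\,p_v(t),\qquad \lambda_v(s)\le\Big(\frac st\Big)^{k-1}\lambda_v(t),\qquad y_v(t)\le2\exp\Big(-\frac{t\lambda_v(t)}{2k}\Big).
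\]
\end{lemma}

\begin{proof}
The first inequality is concavity. The second follows from it and the formula for $\lambda_v$. Applying the second to the times in $[t/2,t]$ gives
\[
\Lambda_v(t)-\Lambda_v(t/2)\ge \frac{1-2^{-k}}{k}\,t\lambda_v(t)\ge\frac{t\lambda_v(t)}{2k}.
\]
Hence $p_v(t)\ge\frac t2q_v(t/2)\ge\frac t2q_v(t)e^{t\lambda_v(t)/(2k)}$, which is the third.
\end{proof}

\section{Bounding the trajectories}\label{sec:ode}

Here we prove Proposition \ref{prop:ode}. The idea is that $\Lambda$ is the gradient of the homogeneous polynomial
\[
P:=\frac1D\sum_{e}\prod_{v\in e}p_v .
\]
Thus $P'=\sum_vq_v\Lambda_v$, and Euler's identity gives $\sum_vp_v\Lambda_v=rP$. Define
\[
\Psi(s):=\sum_vp_v\log\frac s{p_v},\qquad B(s):=\int_0^s\frac{A(t)}t\,dt,\qquad \Xi(s):=\sum_v\int_0^sq_v\log\frac1{y_v}\,dt .
\]
By the definition of $y_v$,
\[
\Lambda_v=\log\frac1{q_v}=\log\frac s{p_v}+\log\frac1{y_v}.
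\]
As $y_v\le1$, this gives $\Psi\le rP$. It also gives
\[
\Psi'=\sum_v\Big(q_v\log\frac s{p_v}+\frac{p_v}s-q_v\Big)=P'-\Xi'+B'-A' .
\]
All five functions tend to $0$ as $s\to0$, so $\Psi=P-\Xi+B-A$. Substituting $P\ge\Psi/r$, we obtain
\begin{equation}\label{eq:euler}
B\le\frac kr\,\Psi+A+\Xi .
\end{equation}

We apply Jensen's inequality twice, with the weights $p_v$ and with the weights $q_v(t)\,dt$. Each has total mass $A(s)$, so
\[
\Psi\le A\log\frac{Ns}A,\qquad \Xi\le A\log\frac BA .
\]
Let $u=\log s\ge0$ and $\kappa=B/A$. On $[0,1]$ we have $q_v\ge1/e$, so $A(s)\ge N/e$ for $s\ge1$. Dividing \eqref{eq:euler} by $A$ now gives
\[
\kappa\le\frac kr(u+1)+1+\log\kappa .
\]
Since $\log\kappa\le\kappa/2$, it follows first that $\kappa\le2u+4$, and then that $\kappa\le\frac kru+C\log(u+2)$. As $dB/du=A$, for $u\ge1$ we get
\[
\frac{d}{du}\log B=\frac1\kappa\ge\frac r{ku}-\frac{C\log(u+2)}{u^2}.
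\]
The last term is integrable on $[1,\infty)$, and $B\ge N/e$ when $u=1$. Therefore $B\ge cNu^{r/k}$, and $A=B/\kappa\ge cNu^{1/k}$. \qed

\section{Tracking the local statistics}

This section concerns only the reference process. A \emph{test variable} at $u$ is a random variable $\phi_u\in[0,1]$ determined by the arrival time and the closing time of $u$, as observed up to time $2\tau$. It is \emph{sparse} if it vanishes unless $u$ is offered.

Test variables at different vertices are correlated only because one arrival can affect several vertices at once. To record how this happens, define a \emph{link} for a set $S\subseteq V$ to be one of the following, together with the set $R$ indicated.
\begin{enumerate}
\item An edge $e'$ with distinct vertices $v,w\in e'\cap S$. Here $R=e'-v$.
\item Distinct edges $e',e''$, with distinct vertices $v\in e'\cap S$ and $v'\in e''\cap S$, and a vertex $w\in(e'\cap e'')\setminus\{v,v'\}$. Here $R=(e'-v)\cup(e''-v')$.
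\end{enumerate}
All vertices of a link lie in $S\cup R$.

\begin{lemma}\label{lem:product}
Let $|S|\le2k$, and let $\phi_u$ be a test variable at $u$ for each $u\in S$. Suppose that $\phi_u$ is sparse for $u\in S_0\subseteq S$. Then
\[
\Big|\E\prod_{u\in S}\phi_u-\prod_{u\in S}\E\phi_u\Big|\le\sum_{\text{links for }S}O^*\big(\rho^{|S_0\cup R|}\big).
\]
\end{lemma}

\begin{proof}
Let $Y_u(s)=\E[\phi_u\mid\mc F_s]$. The rates at which $u$ arrives and is closed depend only on the time and on the history of $u$ itself. So $Y_u$ is a function of that history. It has finite variation, and it jumps only when $u$ arrives or is closed. Let $\xi_u$ indicate that $u$ is offered. We have $0\le Y_u\le1$, and $Y_u\le\xi_u+2\rho\tau$ for $u\in S_0$.

By the product rule, $\prod_uY_u$ is a martingale plus the sum, over jump times $t$, of
\[
\Delta\prod_uY_u(t)-\sum_u\Delta Y_u(t)\prod_{u'\ne u}Y_{u'}(t-).
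\]
This term is at most $C\prod_{u\in S_0}(\xi_u+2\rho\tau)$ in absolute value. It vanishes unless at least two of the $Y_u$ jump at time $t$.

Almost surely, two of them jump together only when an open vertex $w$ arrives, and either $w\in S$ and it closes a vertex of $S$, or it closes two vertices of $S$. The edges through which $w$ threatens these vertices form a link, and every vertex of its set $R$ is offered. In the second case the two edges are distinct, because each has just one vertex that is not accepted. A given link can occur only at the time $\alpha_w$. Since the $\xi_u$ are independent with mean at most $2\rho\tau$, it contributes $O^*(\rho^{|S_0\cup R|})$ in expectation.
\end{proof}

A \emph{local statistic} is a family of random variables
\[
Z(b)=\rho\sum_{\gamma}\Pi_\gamma\qquad(b\in V).
\]
Here each index $\gamma$ belongs to an edge $e\ni b$, and at most $r^2$ indices belong to each edge. The term $\Pi_\gamma$ is a product of test variables, one at each vertex of $e-b$, of which a specified $k-1$ are sparse. We call the remaining vertex of $e-b$ the \emph{free} vertex. Let $\pi_\gamma$ be the product of the expectations of these test variables, and put $\overline Z(b)=\rho\sum_\gamma\pi_\gamma$.

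\begin{lemma}\label{lem:local}
Every local statistic satisfies $\sum_b\E|Z(b)-\overline Z(b)|=O^*(Nf^{-1/2})$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, it is enough to show that
\begin{equation}\label{eq:variance}
\sum_b\sum_{\gamma_1,\gamma_2}\rho^2\,\E(\Pi_{\gamma_1}-\pi_{\gamma_1})(\Pi_{\gamma_2}-\pi_{\gamma_2})=O^*(N/f).
\end{equation}
Let $e_1,e_2\ni b$ be the edges of $\gamma_1,\gamma_2$. Both $\pi_\gamma$ and $\E\Pi_\gamma$ are $O^*(\rho^{k-1})$. In particular $\rho\sum_\gamma\pi_\gamma=O^*(1)$ for each $b$.

Suppose first that $|e_1\cap e_2|\ge2$. The product $\Pi_{\gamma_1}\Pi_{\gamma_2}$ vanishes unless every vertex of $e_1\cup e_2$, other than $b$ and the free vertices, is offered. So the term in \eqref{eq:variance} is $O^*(\rho^{|e_1\cup e_2|-1})$. If $e_1\ne e_2$, then $\{e_1,e_2\}$ is cyclic. If $e_1=e_2$, then at least $k-1$ vertices must be offered, so the term is $O^*(\rho\cdot\rho^{r-1})$. By Lemma \ref{lem:count} and $\rho\le1/f$, these terms sum to $O^*(N/f)$.

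Now suppose that $e_1\cap e_2=\{b\}$. The expectation in \eqref{eq:variance} equals
\begin{equation}\label{eq:three}
(\E\Pi_{\gamma_1}\Pi_{\gamma_2}-\pi_{\gamma_1}\pi_{\gamma_2})-\pi_{\gamma_2}(\E\Pi_{\gamma_1}-\pi_{\gamma_1})-\pi_{\gamma_1}(\E\Pi_{\gamma_2}-\pi_{\gamma_2}).
\end{equation}
Apply Lemma \ref{lem:product} to the first bracket, with $S=(e_1\cup e_2)-b$. For a link, let $\mc C$ be the configuration consisting of $e_1$, $e_2$ and the edges of the link. Every vertex of $\mc C$, other than $b$ and the two free vertices, lies in $S_0\cup R$. Hence
\[
\rho^2\rho^{|S_0\cup R|}\le\rho^{v(\mc C)-1}.
\]
If the link uses $e_1$ or $e_2$, then $b\in R$, and this bound improves by a factor $\rho$. Otherwise the link joins two vertices of $S$ without using $e_1$ or $e_2$, so $\mc C$ is cyclic. Each configuration arises $O(1)$ times. By Lemma \ref{lem:count}, the first bracket contributes $O^*(N/f)$ to \eqref{eq:variance}.

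The same argument with $S=e_1-b$, where there is one free vertex, gives $\sum_b\sum_\gamma\rho|\E\Pi_\gamma-\pi_\gamma|=O^*(N/f)$. Together with $\rho\sum_\gamma\pi_\gamma=O^*(1)$, this handles the other two terms of \eqref{eq:three}.
\end{proof}

As a first application, fix $s$ and take
\[
Z(b)=\rho\sum_{e\ni b}\sum_{v\in e-b}x_v(s)\prod_{u\in e\setminus\{b,v\}}a_u(s).
\]
Then $|Z(b)-\widetilde\lambda_b(s)|\le\Mult(b)$. By \eqref{eq:marginals} we have $\overline Z(b)=\lambda_b(s)+O^*(\rho)$. So \eqref{eq:mult} and Lemma \ref{lem:local} give
\begin{equation}\label{eq:corrections}
\E(\text{number of corrections by time }2\tau)\le\int_0^{2\tau}\sum_b\E|\widetilde\lambda_b-\lambda_b|\,ds=O^*(Nf^{-1/2}).
\end{equation}

\section{Tracking the indirect onsets}

Let $0<\eta\le1/(48k)$ be a constant, which we choose at the end of Section \ref{sec:active} as a function of $r$. Until then, $c$ and $C$ do not depend on $\eta$, although the constants in $\mc E$ may. Put
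\[
T_i:=(1+\eta)^i,\qquad s_i:=T_i-1 .
\]
\emph{Epoch} $i\ge0$ is the interval $(s_i,s_{i+1}]$, which has length $\eta T_i$. We consider only the epochs with $s_i<\tau$. They cover $(0,\tau]$ and end before time $2\tau$.

Let $\mc X_i$ be the set of pairs $(e,v)$, with $v\in e$, that satisfy the following conditions.
\begin{enumerate}
\item The last vertex $w$ of $e-v$ to arrive does so in epoch $i$.
\item Every vertex of $e-v$ is accepted in at least one of the two processes.
\item Some vertex of $e\setminus\{v,w\}$ is a defector.
\item In the reference process, $v$ is open just before $w$ arrives.
\end{enumerate}
There are at most $|\mc X_i|$ indirect onsets in epoch $i$.

To measure the harm that a vertex $b$ can do if its onset is in epoch $j$, define
\[
h_j(b):=\frac{T_j^2}D\sum_{e\ni b}\ \sum_{\substack{u,v\in e-b\\u\ne v}}q_u(s_j)\,q_v(s_j)\prod_{w\in e\setminus\{b,u,v\}}\big(p_w(s_j)+T_jq_w(s_j)\big).
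\]
For a bad vertex $b$, let $j(b)$ be the epoch of its onset. We say that $b$ is \emph{young} in epoch $i$ if $j(b)\in\{i-1,i\}$. Put
\[
L_i:=\frac1{T_i}\,\E\int_{s_i}^{s_{i+1}}\sum_{b\text{ active and young}}h_{j(b)}(b)\,ds .
\]

\begin{lemma}\label{lem:indirect}
We have
\[
\E|\mc X_i|\le C\eta L_i+\frac C\eta\sum_{j<i}\Big(\frac{T_i}{T_j}\Big)^kL_j+\mc E .
\]
\end{lemma}

\begin{proof}
Let $(e,v)\in\mc X_i$. Let $b$ be a vertex of $e-v$ with the earliest onset, and put $j=j(b)\le i$. Then $b$ is a defector by time $s_{i+1}$.

At time $s_j$ all vertices of $e-v$ are good. So each of them is either accepted in both processes at time $s_j$, or is open in both and arrives in $(s_j,s_{i+1}]$. At least two are of the second kind, namely the last to arrive and the defector in condition 3. So one of the second kind differs from $b$. Also $x_v(s_j)=1$. Writing $\beta_u=x_u(s_j)\ind[s_j<\alpha_u\le s_{i+1}]$, we conclude that
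\begin{equation}\label{eq:charge}
|\mc X_i|\le\sum_{j\le i}\sum_b\ind[\,j(b)=j\text{ and }b\text{ is a defector by time }s_{i+1}]\,K_{ij}(b),
\end{equation}
where
\[
K_{ij}(b):=\sum_{e\ni b}\ \sum_{\substack{u,v\in e-b\\u\ne v}}x_v(s_j)\,\beta_u\prod_{w\in e\setminus\{b,u,v\}}\big(a_w(s_j)+\beta_w\big).
\]

The family $Z_{ij}=\rho K_{ij}$ is a local statistic. By \eqref{eq:marginals} and $s_{i+1}-s_j\le T_{i+1}$,
\begin{equation}\label{eq:Kmean}
\overline Z_{ij}(b)\le\frac{s_{i+1}-s_j}{T_j^2}\Big(\frac{T_{i+1}}{T_j}\Big)^{k-2}h_j(b).
\end{equation}

Let $\ell_i(b)$ be the length of time for which $b$ is active before $s_{i+1}$. The variable $K_{ij}(b)$ is determined by $\mc F_{s_j}$ and the arrival times of the vertices other than $b$. So for $t>s_j$, the martingale $\E[K_{ij}(b)\mid\mc F_t]$ almost surely does not jump when $b$ arrives. An active vertex becomes a defector at rate $\rho$. Hence the $(j,b)$ term of \eqref{eq:charge} has expectation
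\[
\E\int_{s_j}^{s_{i+1}}\rho\,\ind[\,b\text{ active at }t,\ j(b)=j\,]\;\E[K_{ij}(b)\mid\mc F_t]\,dt
=\E\big[\ind[j(b)=j]\,\ell_i(b)\,Z_{ij}(b)\big].
\]
We have $\ell_i(b)\le2\tau$, and there are $O(\eta^{-1}\log\tau)$ epochs. So by Lemma \ref{lem:local} we may replace $Z_{ij}$ by $\overline Z_{ij}$ at a total cost of $\mc E$. We now use \eqref{eq:Kmean} in three ranges of $j$.

For $j=i$ we have $s_{i+1}-s_j=\eta T_i$, and the contribution is at most $C\eta L_i$. For $j=i-1$ we have $s_{i+1}-s_j\le3\eta T_j$, and the contribution is at most $C\eta(L_{i-1}+L_i)$.

Finally, let $j\le i-2$. A vertex is active on a single interval of time. If $j(b)=j$ and $b$ is still active after epoch $j+1$, then it was active throughout that epoch. So in every case, $\ell_i(b)$ is at most $T_{i+1}/(\eta T_j)$ times the time for which $b$ is active in epochs $j$ and $j+1$. It is young in both of these epochs. The contribution of $j$ is therefore at most $C\eta^{-1}(T_i/T_j)^k(L_j+L_{j+1})$, and here $j+1<i$. Summing over $j$ proves the lemma.
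\end{proof}

\section{Tracking the active vertices}\label{sec:active}

We now prove Proposition \ref{prop:active}. Let $m_i$ be the supremum of $\E M(s)$ over $s_i\le s\le s_{i+1}$, and put $m_{-1}=0$. Fix an epoch $i$.

\subsection*{The weights}

Call the epoch \emph{late} if $i\ge1$ and $s_{i-1}\ge1$. In a late epoch put $t=s_{i-1}$. Then
\[
s_{i+1}\le(1+6\eta)t,\qquad (1+6\eta)^{k-1}\le2,\qquad t\le T_i\le4t .
\]
Define $z_v:=\sqrt{y_v(t)}\in(0,1]$ and two local statistics:
\begin{align*}
U(b)&:=\rho\sum_{e\ni b}\sum_{v\in e-b}x_v(t)\prod_{u\in e\setminus\{b,v\}}a_u(s_{i+1}),\\
W(b)&:=\rho\sum_{e\ni b}\sum_{v\in e-b}z_v\,x_v(s_{i+1})\prod_{u\in e\setminus\{b,v\}}a_u(t).
\end{align*}
If the epoch is not late, put $z_v=U(b)=W(b)=0$.

\begin{lemma}\label{lem:weights}
For every vertex $b$, and every $j\in\{i-1,i\}$ with $j\ge0$,
\[
z_b\overline U(b)\le\frac C{T_i},\qquad \frac{h_j(b)}{T_i}\le\frac C{T_i}+C\,\overline W(b).
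\]
\end{lemma}

\begin{proof}
If the epoch is not late, then $T_j\le4$. Since $q\le1$, $p(s)\le s$ and $\Delta_1\le D$, we get $h_j(b)\le C$. So suppose that the epoch is late.

By \eqref{eq:marginals} and Lemma \ref{lem:slow}, we have $\overline U(b)\le2\lambda_b(t)$ and $z_b\le\sqrt2\exp(-t\lambda_b(t)/(4k))$. Thus $z_b\overline U(b)\le C/t$, which gives the first bound.

For the second, Lemma \ref{lem:slow} and $\eta\le1/(48k)$ give
\[
\Lambda_v(s_{i+1})-\Lambda_v(t)\le12\eta\,t\lambda_v(t)\le\frac{t\lambda_v(t)}{4k}\le\frac12\log\frac2{y_v(t)} .
\]
Hence $q_v(s_{i+1})\ge z_vq_v(t)/\sqrt2$. Write $\theta_e=D^{-1}\prod_{u\in e-b}p_u(t)$, and recall that $q_v(t)=y_v(t)p_v(t)/t$. Using \eqref{eq:marginals} and $\rho\tau\le1/4$, we find
\[
\overline W(b)\ge\frac ct\sum_{e\ni b}\theta_e\sum_{v\in e-b}y_v(t)^2 .
\]
On the other hand, $q_w(s_j)\le q_w(t)$ and $p_w(s_j)+T_jq_w(s_j)\le6p_w(t)$. So
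\[
h_j(b)\le C\sum_{e\ni b}\theta_e\sum_{\substack{u,v\in e-b\\ u\ne v}}y_u(t)y_v(t)\le C\sum_{e\ni b}\theta_e\sum_{v\in e-b}y_v(t)^2\le Ct\,\overline W(b).\qedhere
\]
\end{proof}

\subsection*{The change in one epoch}

Put $g_v=1-z_v/2\in[1/2,1]$, and for $s_i\le s\le s_{i+1}$ let
\[
\Phi(s):=\sum_{b\text{ active at time }s}g_b .
\]

An active vertex $b$ arrives at rate $\rho$. The direct onsets that it then causes add at most $\sum_{v\in\mc N(b)}g_v$ to $\Phi$. Each $v\in\mc N(b)$ also arrives at rate $\rho$, and is then accepted in both processes. This closes $b$ in the process where it is open, unless $b$ is spared. Every other increase in $\Phi$ comes from a correction or an indirect onset. Thus, by \eqref{eq:corrections},
\begin{equation}\label{eq:drift}
\E\Phi(s)\le\E\Phi(s_i)+\E|\mc X_i|+\mc E+\E\int_{s_i}^s\sum_{b\text{ active}}\rho\sum_{v\in\mc N(b)}(g_v-g_b)\,ds' .
\end{equation}

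The integrand vanishes if the epoch is not late. In a late epoch, consider an active vertex $b$ at a time $s'$. Since $\rho|\mc N(b)|\le U(b)$,
\begin{equation}\label{eq:oneb}
\rho\sum_{v\in\mc N(b)}(g_v-g_b)\le\frac12z_bU(b)-\frac\rho2\sum_{v\in\mc N(b)}z_v .
\end{equation}
We discard the negative term unless $b$ is young. For young $b$ we compare it with $W(b)$.

Let $(e,v)$ index a nonzero term of $W(b)$. At time $s'$, the vertex $v$ is open in the reference process and $e\setminus\{b,v\}\subseteq J(s')$. So at least one of the following holds.
\begin{enumerate}
\item All vertices of $e-b$ are good. Then $v\in\mc N(b)$. These terms sum to at most $\rho\sum_{v\in\mc N(b)}z_v+\Mult(b)$.
\item The vertex $v$ is active. A young vertex $b$ has $x_b(t)=1$. So the sum of these terms, over all active young $b$, is at most $\sum_{v\text{ active}}z_vU(v)$.
\item Some vertex of $e\setminus\{b,v\}$ is a defector. If $b$ arrives at time $s'$, then $(e,v)\in\mc X_i$. Now $b$ arrives at rate $\rho$, and each term is at most $\rho$. So the sum of these terms, over all active young $b$ and integrated over the epoch, has expectation at most $\E|\mc X_i|$.
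\end{enumerate}

Substitute this and \eqref{eq:oneb} into \eqref{eq:drift}. By \eqref{eq:mult}, the terms $\Mult(b)$ contribute $\mc E$. By Lemma \ref{lem:local}, replacing $U$ and $W$ by $\overline U$ and $\overline W$ costs another $\mc E$. The first bound in Lemma \ref{lem:weights} gives
\[
\E\int_{s_i}^{s_{i+1}}\sum_{b\text{ active}}z_b\overline U(b)\,ds'\le C\eta m_i .
\]
Since $M/2\le\Phi\le M$, we obtain, in every epoch and for all $s_i\le s\le s_{i+1}$,
\[
\frac12\E M(s)+\frac12\E\int_{s_i}^s\sum_{b\text{ active and young}}\overline W(b)\,ds'\le m_{i-1}+C\eta m_i+\frac32\E|\mc X_i|+\mc E .
\]
Taking the supremum over $s$ bounds $m_i$. Taking $s=s_{i+1}$ and using the second bound in Lemma \ref{lem:weights} bounds $L_i$. Together these give
\[
m_i+L_i\le C\big(m_{i-1}+\eta m_i+\E|\mc X_i|\big)+\mc E .
\]

\subsection*{Summing over the epochs}

By Lemma \ref{lem:indirect},
\[
m_i+L_i\le C\eta(m_i+L_i)+\frac C\eta\sum_{j<i}\Big(\frac{T_i}{T_j}\Big)^k(m_j+L_j)+\mc E ,
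\]
where $C$ does not depend on $\eta$, and the bound on $\mc E$ is uniform in $i$. Now fix $\eta$ so that $C\eta\le1/2$. The numbers $n_i=(m_i+L_i)/T_i^k$ are finite, and they satisfy
\[
n_i\le C'\sum_{j<i}n_j+\mc E
\]
for a constant $C'$ depending only on $r$. By induction, $n_i\le(1+C')^i\mc E$. There are $O(\log\tau)$ epochs, so $(1+C')^iT_i^k=O^*(1)$. Hence $m_i=O^*(Nf^{-1/2})$, which proves Proposition \ref{prop:active}. \qed

\section{Tracking the size of the independent set}

We finish the proof of Theorem \ref{thm:track}. The symmetric difference of $I(\tau)$ and $J(\tau)$ is the set of defectors. Active vertices arrive at rate $\rho$, so by Proposition \ref{prop:active},
\begin{equation}\label{eq:symdiff}
\E|I(\tau)\triangle J(\tau)|=\rho\int_0^\tau\E M(s)\,ds=O^*(\rho Nf^{-1/2}).
\end{equation}
By \eqref{eq:marginals},
\begin{equation}\label{eq:Jmean}
\sum_v|\E a_v(\tau)-\rho p_v(\tau)|\le\rho^2\tau^2N=O^*(\rho N/f).
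\end{equation}
These two estimates give the first assertion of the theorem.

For the second, apply Lemma \ref{lem:product} to the sparse test variables $a_u(\tau)$ and $a_v(\tau)$, for $u\ne v$. The edges of a link for $\{u,v\}$ form a configuration $\mc C$ that contains $u$ and $v$, and all its vertices lie in $S_0\cup R$. So the link contributes $O^*(\rho^{v(\mc C)})$. By Lemma \ref{lem:count},
\[
\operatorname{Var}|J(\tau)|\le\rho\tau N+\sum_{\mc C}O^*(\rho^{v(\mc C)})=O^*(\rho N).
\]
Combining this with \eqref{eq:symdiff} and \eqref{eq:Jmean} gives the second assertion. This completes the proofs of Theorems \ref{thm:track} and \ref{thm:main}. \qed

We have not optimized the constant in Theorem \ref{thm:main}, and we prove no upper bound on the final size. We also do not know whether the maximum degree in Corollary \ref{cor:linear} can be replaced by the average degree, as it can for triangle-free graphs.

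\end{document}
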